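# Quantum integrability of the Hodge Laplacian and the Dirac operator for c‑projectively equivalent metrics and Kähler–Liouville manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schumm proved that the quadratic integrals of a pair of c‑projectively equivalent Kähler metrics commute as operators on functions. We extend these operators to a commuting family on differential forms of every bidegree, which also commutes with $\partial$, $\bar\partial$ and their adjoints. We construct analogous families for the Dirac operator and for Dolbeault complexes coupled to gauge fields. The results hold in every signature and for every Jordan type. They also hold on all Kähler–Liouville manifolds.

## 1. Introduction

Let $(M,g,J)$ be a connected Kähler manifold of complex dimension $n$ and arbitrary signature, and put $T=T^{1,0}M$. All objects are smooth and all adjoints are formal.

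A *hermitian Killing tensor* is a $g$‑self‑adjoint endomorphism $K$ that commutes with $J$ and satisfies $\nabla_{(i}K_{jk)}=0$. Its Carter quantization [C, DV] is the operator $\hat K=-\nabla_iK^{ij}\nabla_j$ on functions.

A metric c‑projectively equivalent to $g$ is encoded by a hermitian endomorphism $A$ that is *c‑compatible* with $g$:
$$\nabla_XA=X^\flat\otimes\Lambda+\Lambda^\flat\otimes X+(JX)^\flat\otimes J\Lambda+(J\Lambda)^\flat\otimes JX,\qquad \Lambda=\tfrac14\operatorname{grad}\operatorname{tr}_{\mathbb R}A. \tag{1}$$
Put
$$\chi_t=\det{}_{\mathbb C}(t-A),\qquad K_t=\chi_t\,(t-A)^{-1},\qquad V_t=J\operatorname{grad}\chi_t .$$

### Known results

The $K_t$ are Poisson‑commuting Killing tensors (Topalov [T]). The $V_t$ are commuting holomorphic Killing fields that preserve $A$. If $A$ has $n$ non‑constant eigenvalues, the two families contain $2n$ independent integrals. For these facts see [ACG], [BMR, §2] and [CEMN, §5].

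Quantum commutativity on functions was proved for projectively equivalent metrics in [MT] and [M]. Answering a question in [M], Schumm [S] proved that
$$[\hat K_s,\hat K_t]=0\quad\text{on }C^\infty(M),$$
and he added scalar potentials. To my knowledge this is the strongest quantum result for general solutions of (1).

For fields with spin or charge, there are results in special geometries.

- On real space forms and on $\mathbb{CP}^n$, Killing tensors are polynomials in Killing fields, so they lift to natural bundles through Lie derivatives (see [MSS, E]).
- On Kerr–NUT–(A)dS spaces, commuting operators are known for the Dirac, Maxwell and charged scalar equations [CKK, KFK, KK]. These rely on the principal Killing–Yano tensor.

### New results

Let $E$ be a hermitian holomorphic vector bundle. We regard its Chern curvature $F$ as an endomorphism of $T\otimes E$. We call $E$ *compatible* with a hermitian endomorphism $K$ if $F$ commutes with $K\otimes1$. Write $D_E=\sqrt2(\bar\partial+\bar\partial^*)$ on $\Omega^{0,\bullet}(E)$.

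**Theorem 1.** Every hermitian Killing tensor $K$ determines self‑adjoint operators $\mathcal D_K$ on $\Omega^{\bullet,\bullet}(M)$ and, for each compatible $E$, $\mathcal B_K^E$ on $\Omega^{0,\bullet}(E)$. They are given by (7) and (8) below. They are linear in $K$, preserve bidegree, and have the scalar leading part $-K^{ij}\nabla_i\nabla_j$. Moreover:

1. $\mathcal D_K$ commutes with $\partial,\bar\partial,\partial^*,\bar\partial^*$ and the Lefschetz operators. It equals $\hat K$ on functions, and $\mathcal D_{\rm Id}$ is the Hodge Laplacian $\Delta$.
2. $\mathcal B^E_K$ commutes with $\bar\partial$ and $\bar\partial^*$, hence with $D_E$, and $\mathcal B^E_{\rm Id}=D_E^2$.

**Theorem 2 (main theorem).** Let $A$ be any hermitian solution of (1), and let $E$ be any bundle compatible with $A$. Then for all $s,t\in\mathbb R$,
$$[\mathcal D_{K_s},\mathcal D_{K_t}]=0\ \text{ on every }\Omega^{p,q}(M),\qquad [\mathcal B^E_{K_s},\mathcal B^E_{K_t}]=0\ \text{ on every }\Omega^{0,q}(E).$$

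Schumm's theorem is the case $p=q=0$ of the first identity. We do not use it in the proof.

The coefficient of $t^{n-1}$ in $\mathcal D_{K_t}$ is $\Delta$. Since the construction is natural, the $\mathcal D_{K_t}$ commute with the Lie derivatives $\mathcal L_{V_s}$. So if $A$ has $n$ non‑constant eigenvalues, the Hodge Laplacian on each $\Omega^{p,q}$ is one of $2n$ commuting operators with independent scalar principal symbols. If $M$ is closed and $g$ is positive definite, these operators have an orthonormal basis of joint eigenforms.

Roots of the canonical bundle are always compatible, by Lemma 4(c). For a square root, $D_E$ is the spin Dirac operator [H]. Theorems 1 and 2 therefore give commuting symmetries of the Dirac operator. Section 6 treats magnetic fields and shows that compatibility cannot be dropped.

The method also applies outside c‑projective geometry.

**Theorem 3.** Let $\mathcal F$ be spanned by $n$ hermitian Killing tensors that commute pointwise as endomorphisms. Suppose that at one point they are linearly independent and diagonalizable over $\mathbb C$. Then
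$$[\mathcal D_K,\mathcal D_H]=0,\qquad [\mathcal B^E_K,\mathcal B^E_H]=0$$
for all $K,H\in\mathcal F$ and all $E$ compatible with $K$ and $H$. In particular $[\hat K,\hat H]=0$.

This covers every Kähler–Liouville manifold in the sense of Kiyohara [Ki], without the non‑degeneracy condition "type (A)".

Theorems 2 and 3 follow from Theorem 7, which gives a necessary and sufficient tensorial condition for commutativity.

## 2. Hermitian Killing tensors

Indices $i,j,k,l$ are real. Indices $a,\dots,f$ refer to $T$, and $\nabla^a=g^{a\bar b}\nabla_{\bar b}$. From now on traces are complex traces on $T$. We have $[\nabla_a,\nabla_b]=[\nabla^a,\nabla^b]=0$, and we write
$$[\nabla_a,\nabla^b]w^d=R^{bd}_{ac}w^c\ \text{ on }T,\qquad [\nabla_a,\nabla^b]=F^b_a\ \text{ on }E .$$
The tensor $R$ is symmetric in $a,c$ and in $b,d$. Its trace $r^d_c=R^{ad}_{ac}$ is the Ricci endomorphism, up to the sign convention.

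For hermitian $K$, the Killing equation is equivalent to the conjugate pair of equations
$$\nabla_aK^c_b=-\nabla_bK^c_a,\qquad \nabla^aK^b_c=-\nabla^bK^a_c. \tag{2}$$
Put $\tau=\operatorname{tr}K$, $\tau_a=\nabla_a\tau$, $\tau^a=\nabla^a\tau$ and $\xi_K=J\operatorname{grad}\tau$.

We regard a tensor $Z^{bd}_{ac}$ as the endomorphism $w^{ac}\mapsto Z^{bd}_{ac}w^{ac}$ of $T\otimes T$. Let $P$ be the flip of the two factors, and put
$$\pi=\tfrac12(1-P),\quad \pi'=\tfrac12(1+P),\quad K_1=K\otimes1,\quad K_2=1\otimes K,\quad K_\pm=\tfrac12(K_1\pm K_2).$$
The subscripts $1,2$ always denote tensor slots. The operator $K_+$ commutes with $P$, the operator $K_-$ anticommutes with $P$, and $R=\pi'R\pi'$. Define
$$(X_K)^{bd}_{ac}=\nabla_a\nabla^bK^d_c,\qquad (Y_K)^{bd}_{ac}=\nabla^b\nabla_aK^d_c,\qquad \Phi_K=\pi X_K\pi .$$

**Lemma 4.** Let $K$ and $H$ be hermitian Killing tensors.

(a) $\nabla_cK^c_a=-\tau_a$ and $\nabla^cK^a_c=-\tau^a$.

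(b) $\nabla_a\nabla_bK=0=\nabla^a\nabla^bK$. In particular $\tau^a\partial_a$ is a holomorphic vector field.

(c) $\Phi_K$ is hermitian, and
$$X_K=\Phi_K+K_-R,\qquad Y_K=\Phi_K+RK_-,\qquad [R,K_+]=0,\qquad [r,K]=0. \tag{3}$$

(d) If $KH=HK$ everywhere, then $K$ and $H$ Poisson commute.

*Proof.* (a) Contract (2).

(b) The tensor $\nabla_a\nabla_bK^d_c$ is symmetric in $a,b$ and skew in $b,c$, so it vanishes. The other identity is its conjugate.

(c) By (2), $X_K=\pi X_K$ and $Y_K=Y_K\pi$. The Ricci identity reads
$$X_K-Y_K=[R,K_2]=[R,K_+]+K_-R-RK_- .$$
Its four blocks with respect to $\pi,\pi'$ give the first three formulas of (3). The trace of $[R,K_+]=0$ over the first slot gives $[r,K]=0$. Finally $X_K^*=Y_K$, so $\Phi_K^*=\Phi_K$.

(d) For a real covector $\zeta$ put $u_a=\zeta_a$ and $v^a=g^{a\bar b}\zeta_{\bar b}$, so that $K^{ij}\zeta_i\zeta_j=2u(Kv)$. The Poisson bracket is a constant multiple of the real part of $u\big((\nabla_{Kv}H)v-(\nabla_{Hv}K)v\big)$. By (2), $(\nabla_vK)v=(\nabla_vH)v=0$, and
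$$(\nabla_{Kv}H)v-(\nabla_{Hv}K)v=(\nabla_vK)Hv-(\nabla_vH)Kv=(\nabla_v[K,H])v=0.\qquad\square$$

## 3. The operators: proof of Theorem 1

On forms, introduce
$$\theta^a=dz^a\wedge,\qquad \iota_a=\iota(\partial_a),\qquad \eta_a=g_{a\bar b}\,d\bar z^b\wedge,\qquad \jmath^a=g^{a\bar b}\iota(\partial_{\bar b}).$$
These are parallel as tensor‑valued endomorphisms. Their only non‑zero anticommutators are $\{\iota_a,\theta^b\}=\{\eta_a,\jmath^b\}=\delta_a^b$. We have
$$\partial=\theta^a\nabla_a,\qquad \bar\partial=\eta_a\nabla^a,\qquad \partial^*=-\iota_a\nabla^a,\qquad \bar\partial^*=-\jmath^a\nabla_a .$$

The Lie algebra $\operatorname{End}T$ acts faithfully on forms by $\rho=\rho'+\rho''$, where
$$\rho'(X)=-X^b_a\theta^a\iota_b,\qquad \rho''(X)=X^b_a\eta_b\jmath^a. \tag{4}$$
This action satisfies
$$[\rho(X),\eta_a]=X^b_a\eta_b,\qquad[\rho(X),\iota_a]=X^b_a\iota_b,\qquad[\rho(X),\jmath^b]=-X^b_a\jmath^a. \tag{5}$$
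On $\Omega^{0,\bullet}(E)$ we have $\rho=\rho''$.

Put $W=\rho(K)$. Then $W^*=W$ and $\overline W=-W$, and
$$[\bar\partial,W]=\eta_a\rho(\nabla^aK)-K^b_a\eta_b\nabla^a. \tag{6}$$
We define
$$\mathcal D_K=\{\partial^*,[\partial,W]\}-\{\bar\partial^*,[\bar\partial,W]\}, \tag{7}$$
$$\mathcal B^E_K=\big\{\bar\partial^*,\;2K^b_a\eta_b\nabla^a-\eta_a\rho(\nabla^aK)\big\}. \tag{8}$$

On functions, $\mathcal D_K=\partial^*K\partial+\bar\partial^*K\bar\partial=\hat K$. For $K={\rm Id}$ we have $W=q-p$ on $\Omega^{p,q}$, so $\mathcal D_{\rm Id}=\{\partial^*,\partial\}+\{\bar\partial^*,\bar\partial\}=\Delta$. Also $\mathcal B^E_{\rm Id}=2\{\bar\partial^*,\bar\partial\}=D_E^2$.

### 3.1 Symmetries of $\mathcal D_K$

By (5), (6) and Lemma 4(b),
$$\{\partial^*,[\bar\partial,W]\}=-\eta_a\iota_b\,(\nabla^aK^b_c+\nabla^bK^a_c)\,\nabla^c=0. \tag{9}$$
Conjugation gives $\{\bar\partial^*,[\partial,W]\}=0$. In the language of supersymmetry, $W$ is a linear multiplet [FWZ]. The following argument is the usual reason why such a multiplet contains a conserved charge.

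Let $\mathsf a,\bar{\mathsf a},\mathsf b,\bar{\mathsf b}$ denote the graded commutators with $\partial,\bar\partial,\partial^*,\bar\partial^*$. By the Kähler identities, these four maps square to zero and anticommute in pairs, except for the two equal anticommutators $\{\mathsf a,\mathsf b\}=\{\bar{\mathsf a},\bar{\mathsf b}\}$. Therefore
$$\mathcal D_K=(\mathsf{ba}-\bar{\mathsf b}\bar{\mathsf a})W=(\bar{\mathsf a}\bar{\mathsf b}-\mathsf{ab})W=\mathcal D_K^* .$$
Equation (9) and its conjugate say that $\mathsf b\bar{\mathsf a}W=\bar{\mathsf b}\mathsf aW=0$. Hence
$$\mathsf b\mathcal D_K=\bar{\mathsf b}\mathsf b\bar{\mathsf a}W=0,\qquad \bar{\mathsf b}\mathcal D_K=-\mathsf b\bar{\mathsf b}\mathsf aW=0,$$
$$\mathsf a\mathcal D_K=\bar{\mathsf a}\bar{\mathsf b}\mathsf aW=0,\qquad \bar{\mathsf a}\mathcal D_K=-\mathsf{ab}\bar{\mathsf a}W=0 .$$

The Lefschetz operator is a constant multiple of $L=\theta^a\eta_a$. This operator commutes with $W,\partial,\bar\partial$, and satisfies $[L,\partial^*]=\bar\partial$ and $[L,\bar\partial^*]=-\partial$. Thus $[L,\mathcal D_K]=(\bar{\mathsf a}\mathsf a+\mathsf a\bar{\mathsf a})W=0$. Taking adjoints gives $[L^*,\mathcal D_K]=0$.

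### 3.2 Local formulas

Using (2) and (5), on either space of forms we obtain
$$\{\bar\partial^*,K^b_a\eta_b\nabla^a\}=-\nabla_b\circ K^b_a\nabla^a-\rho''(\nabla_aK)\nabla^a+K^b_a\eta_b\jmath^c[\nabla_c,\nabla^a], \tag{10}$$
$$-\{\bar\partial^*,\eta_a\rho(\nabla^aK)\}=(\rho+\rho'')(\nabla^aK)\nabla_a+\jmath^c\eta_a\rho(\nabla_c\nabla^aK). \tag{11}$$

Write $\nabla^*K\nabla=-\nabla_i\circ K^{ij}\nabla_j$, and let $\equiv$ denote equality modulo operators of order zero. The operator $\mathcal D_K$ is the sum of (10), (11) and their complex conjugates. Conjugation exchanges $\rho''$ with $-\rho'$ and upper with lower derivative indices. Therefore
$$\mathcal D_K\equiv\nabla^*K\nabla+2\rho(\nabla^aK)\nabla_a-2\rho(\nabla_aK)\nabla^a. \tag{12}$$

On $\Omega^{0,\bullet}(E)$ we have $[\nabla_c,\nabla^a]=F^a_c+R^{ad}_{ce}\eta_d\jmath^e$. Since $R^{ad}_{ce}\jmath^c\jmath^e=0$, it follows that $\jmath^c[\nabla_c,\nabla^a]=(F+r)^a_c\jmath^c$. Add twice (10) to (11) and move each $\jmath$ to the right. This gives the exact formula
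$$\begin{aligned}\mathcal B^E_K={}&-2\nabla_b\circ K^b_a\nabla^a+2\big(\rho(\nabla^aK)\nabla_a-\rho(\nabla_aK)\nabla^a\big)\\&+2\big(K(F+r)\big)^b_c\,\eta_b\jmath^c+2\rho(\nabla_a\nabla^aK)+(\Phi_K)^{bd}_{ac}\,\eta_b\eta_d\jmath^a\jmath^c .\end{aligned} \tag{13}$$

Each of the five terms is self‑adjoint.

- For the first this is clear.
- For the second and fourth it follows from $\nabla_a\nabla^aK-\nabla^a\nabla_aK=[r,K]=0$.
- For the third, $K$ and $F+r$ are commuting hermitian endomorphisms of $T\otimes E$.
- For the fifth, $\Phi_K$ is hermitian.

By (8) and $(\bar\partial^*)^2=0$, the operator $\mathcal B_K^E$ commutes with $\bar\partial^*$. Being self‑adjoint, it also commutes with $\bar\partial$. This proves Theorem 1. $\square$

We record two consequences of (13) and Lemma 4(a). With the representation $\tilde\rho=\rho-\frac12\operatorname{tr}$,
$$\mathcal B^E_K\equiv\nabla^*K\nabla+2\tilde\rho(\nabla^aK)\nabla_a-2\tilde\rho(\nabla_aK)\nabla^a. \tag{14}$$
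On sections of $E$,
$$\mathcal B^E_K=-2\nabla_b\circ K^b_a\nabla^a=\nabla^*K\nabla+i\nabla_{\xi_K}-K^b_aF^a_b. \tag{15}$$

## 4. The commutator

For an expression $f(K,H)$, write $\operatorname{Alt}f=f(K,H)-f(H,K)$. The *second‑order symbol* of an operator of order at most two is its second‑order part with $\nabla_i$ replaced by $\zeta_i$.

**Lemma 5.** Let $K,H$ be Poisson‑commuting real symmetric tensors. On a vector bundle with a connection of curvature $\mathcal R_{kl}=[\nabla_k,\nabla_l]$, let
$$\mathcal P_K\equiv\nabla^*K\nabla+2S_K^i\nabla_i,\qquad \mathcal P_H\equiv\nabla^*H\nabla+2S_H^i\nabla_i,$$
where $S_K,S_H$ are endomorphism‑valued. Then $[\mathcal P_K,\mathcal P_H]$ has order at most two, and its second‑order symbol is
$$4\Big(\operatorname{Alt}\big(-K^{ik}\nabla_kS_H^j+\tfrac12S^k_H\nabla_kK^{ij}\big)+[S^i_K,S^j_H]+K^{ik}H^{jl}\mathcal R_{kl}\Big)\zeta_i\zeta_j. \tag{16}$$

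*Proof.* The scalar operator $[\hat K,\hat H]$ has order at most two because the Poisson bracket vanishes. It is real and skew‑adjoint, so it has order at most one.

At a point $x$, take normal coordinates and a frame whose connection matrices $\Gamma_j$ vanish at $x$. In this frame,
$$\mathcal P_K\equiv\hat K+2\tilde S^i_K\partial_i,\qquad \tilde S_K^i=S_K^i-K^{ij}\Gamma_j,$$
and likewise for $H$. Modulo operators of order one, the commutator is
$$\Big(\operatorname{Alt}\big(-4K^{ik}\partial_k\tilde S_H^j+2\tilde S_H^k\partial_kK^{ij}\big)+4[\tilde S^i_K,\tilde S^j_H]\Big)\partial_i\partial_j .$$
At $x$ we have $\partial_k\Gamma_l-\partial_l\Gamma_k=\mathcal R_{kl}$, and (16) follows. $\square$

**Lemma 6.** Let $C$ be an operator of order at most one that preserves bidegree and vanishes in degree zero. Suppose that either

(i) $C$ acts on $\Omega^{0,\bullet}(E)$ and commutes with $\bar\partial,\bar\partial^*$, or

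(ii) $C$ acts on $\Omega^{\bullet,\bullet}(M)$ and commutes with $\partial,\bar\partial,\partial^*,\bar\partial^*$.

Then $C=0$.

*Proof.* Write $C=c^a\nabla_a+c_a\nabla^a+c_0$. All coefficients preserve bidegree and vanish in degree zero. The coefficients of the mixed derivatives $\nabla_a\nabla^b$ in the vanishing commutators give
$$[c^a,\eta_b]=[c_a,\jmath^b]=0,\qquad\text{and in case (ii) also}\qquad [c^a,\iota_b]=[c_a,\theta^b]=0 .$$

Suppose an endomorphism preserves bidegree and vanishes in bidegree $(p,q)$. If it commutes with all $\eta_b$, or with all $\jmath^b$, then it vanishes in bidegree $(p,q+1)$. If it commutes with all $\theta^b$, or with all $\iota_b$, then it vanishes in bidegree $(p+1,q)$. By induction, $c^a=c_a=0$.

Now $C=c_0$ commutes with all $\eta_b$, and in case (ii) with all $\theta^b$. Hence $c_0=0$. $\square$

For hermitian Killing tensors $K,H$, define
$$\Sigma=\operatorname{Alt}(K_-RH_-),\qquad G^{bd}_{ac}=\operatorname{Alt}\big(\nabla^eK^d_c\,\nabla_eH^b_a\big),\qquad N^{bd}_{ac}=\operatorname{Alt}\big(\nabla^bK^d_e\,\nabla_aH^e_c\big),$$
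$$\Theta(K,H)=\Sigma-N-2\pi G\pi .$$
By (2), $N=\pi N\pi$.

**Theorem 7.** Let $K,H$ be hermitian Killing tensors with $KH=HK$. Then $[\mathcal D_K,\mathcal D_H]=0$ if and only if $\Theta(K,H)=0$. In that case $[\mathcal B^E_K,\mathcal B^E_H]=0$ for every $E$ compatible with $K$ and $H$.

*Proof.* **Step 1: the shape of the symbols.** By Lemma 4(d) we may apply Lemma 5 to (12). With $u,v$ as in the proof of Lemma 4,
$$S_K^i\zeta_i=\rho(u_b\nabla^bK-v^a\nabla_aK),\qquad K^{ik}\zeta_i\nabla_k=v^aK^e_a\nabla_e+u_bK^b_e\nabla^e .$$
The curvature of the bundle of forms is $\rho$ applied to the curvature of $T$, and $\rho$ is a Lie algebra homomorphism. So the second‑order symbol of $[\mathcal D_K,\mathcal D_H]$ is $4\rho(\Psi)$, where $\Psi$ is a quadratic polynomial in $(u,v)$ with values in $\operatorname{End}T$.

The same computation applies to (14), with $\tilde\rho$ in place of $\rho$. The curvature of $\Lambda^{0,\bullet}\otimes E$ is $\tilde\rho$ applied to the curvature of $T$, plus $\tilde F=F+\frac12r$. Hence the second‑order symbol of $[\mathcal B^E_K,\mathcal B^E_H]$ is
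$$4\tilde\rho(\Psi)+4\,u\big((H\tilde FK-K\tilde FH)v\big), \tag{17}$$
with the same $\Psi$. The last term vanishes for compatible $E$.

The operator $[\mathcal D_K,\mathcal D_H]$ commutes with $\bar\partial$ and $\bar\partial^*$. So $\rho(\Psi)$ commutes with $v^a\eta_a$ and $u_a\jmath^a$. By (5),
$$\Psi v=0,\qquad u\Psi=0 .$$
These polynomial identities hold for independent $u$ and $v$. The first forces the part of $\Psi$ quadratic in $u$ to vanish, and the second does the same for the part quadratic in $v$. Thus $\Psi^d_c=\Psi^{bd}_{ac}u_bv^a$. The same identities show that this coefficient tensor is skew in both pairs of indices:
$$\Psi=\pi\Psi\pi. \tag{18}$$

**Step 2: $\Psi=2\Theta$.** The coefficient of $u_bv^a$ in (16) gives
$$\begin{aligned}\Psi^{bd}_{ac}=\operatorname{Alt}\big(&K^b_e\nabla^e\nabla_aH^d_c-K^e_a\nabla_e\nabla^bH^d_c+H^b_fR^{fd}_{ec}K^e_a\\&+\nabla^eH^d_c\,\nabla_eK^b_a-\nabla_eH^d_c\,\nabla^eK^b_a-[\nabla^bK,\nabla_aH]^d_c\big).\end{aligned}$$
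By (2), $\nabla_aH^d_e\,\nabla^bK^e_c=\nabla^eK^b_c\,\nabla_eH^d_a$. Therefore $\operatorname{Alt}[\nabla^bK,\nabla_aH]^d_c=(N-PG)^{bd}_{ac}$, and
$$\Psi=\operatorname{Alt}(K_1Y_H-X_HK_1+H_1RK_1)-G-PGP+PG-N. \tag{19}$$
From (3),
$$\pi K_1Y_H\pi=K_+\Phi_H+K_-RH_-,\qquad \pi X_HK_1\pi=\Phi_HK_++H_-RK_-,\qquad \pi H_1RK_1\pi=H_-RK_- .$$
So (18) and (19) give
$$\Psi=\operatorname{Alt}[K_+,\Phi_H]+\Sigma-3\pi G\pi-N. \tag{20}$$

Next apply $\nabla_a\nabla^b$ to $[K,H]=0$. The result is $\operatorname{Alt}[K_2,X_H]+N-PG=0$. By (3), $\pi[K_2,X_H]\pi=[K_+,\Phi_H]+H_-RK_-$, so
$$\operatorname{Alt}[K_+,\Phi_H]=\Sigma-N-\pi G\pi .$$
Substituting into (20) yields $\Psi=2\Theta$. Since $\rho$ is faithful, the condition $\Theta=0$ is necessary.

Assume from now on that $\Theta=0$. Then both commutators have order at most one.

**Step 3: the twisted operators.** Consider $C=[\mathcal B^E_K,\mathcal B^E_H]$ on sections of $E$. By (15), it annihilates all local holomorphic sections. At a given point, the value and the derivatives $\nabla_a$ of such a section are arbitrary. Hence $C=c_a\nabla^a$ in degree zero.

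The first‑order part of $C^*$ then involves only the derivatives $\nabla_a$. Since $C^*=-C$, we get $c_a=0$. By Theorem 1 and Lemma 6(i), $C=0$ in all degrees.

**Step 4: the operators on forms.** Take $E$ trivial in Step 3. On functions this gives $[\hat K+i\xi_K,\hat H+i\xi_H]=0$, whose real part is
$$[\hat K,\hat H]=[\xi_K,\xi_H]. \tag{21}$$
Let $f$ be a local holomorphic function. By (15), $\hat Kf=-i\xi_Kf=\tau^a\partial_af$, which is holomorphic by Lemma 4(b). The same holds for $H$. Consequently
$$[\hat K,\hat H]f=-[\xi_K,\xi_H]f .$$
Comparing with (21), the real vector field $[\xi_K,\xi_H]$ annihilates all local holomorphic functions, so it is zero. Thus $[\mathcal D_K,\mathcal D_H]$ vanishes on functions. By Theorem 1 and Lemma 6(ii), it vanishes on all forms. $\square$

## 5. Vanishing of the obstruction

### Proof of Theorem 2

Put $\sigma=\operatorname{tr}A$, $\sigma_a=\nabla_a\sigma$ and $\sigma^a=\nabla^a\sigma$. Equation (1) reads
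$$\nabla_aA^c_b=\delta^c_a\sigma_b,\qquad \nabla^aA^b_c=\delta^a_c\sigma^b .$$
The tensors $K_s$ and $\Theta(K_s,K_t)$ are polynomial in the parameters. So we may work at a point and take $s,t$ outside the spectrum of $A$ there. Put
$$\alpha=(s-A)^{-1},\qquad\beta=(t-A)^{-1},\qquad K=\chi_s\alpha,\qquad H=\chi_t\beta,$$
$$\mu^b=\alpha^b_e\sigma^e,\qquad \mu_a=\sigma_e\alpha^e_a,\qquad \nu_a=\sigma_e\beta^e_a .$$
From $\nabla\alpha=\alpha(\nabla A)\alpha$ and $\nabla_a\chi_s=-\chi_s\mu_a$ we get
$$\nabla_aK^c_b=\chi_s(\alpha^c_a\mu_b-\alpha^c_b\mu_a),\qquad \nabla^aK^b_c=\chi_s(\mu^b\alpha^a_c-\mu^a\alpha^b_c), \tag{22}$$
and likewise for $H$. Thus $K$ and $H$ satisfy (2), and they commute pointwise. By Theorem 7 it suffices to prove $\Sigma=0$ and $N+2\pi G\pi=0$.

*The curvature term.* By (3), $R$ commutes with $\alpha_1+\alpha_2$ for all large $s$. Expanding at $s=\infty$ shows that $R$ commutes with $A_1+A_2$ and $A_1^2+A_2^2$, hence with $A_1A_2$. It therefore commutes with $\alpha_1\alpha_2$ and $\beta_1\beta_2$. Since $\alpha_-=\alpha_1\alpha_2A_-$ and $\beta_-=\beta_1\beta_2A_-$,
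$$K_-RH_-=\chi_s\chi_t\,\alpha_1\alpha_2\beta_1\beta_2\,A_-RA_- .$$
This is symmetric in $s,t$, so $\Sigma=0$.

*The derivative terms.* For endomorphisms $X,Y$ of $T$ put $X\wedge Y=\pi X_1Y_2\pi$. This product is bilinear and symmetric. Put $Z=\alpha\beta$ and $\ell^b_a=\sigma^b\sigma_a$. Omitting the common factor $\chi_s\chi_t$, formula (22) gives
$$\nabla^bK^d_e\,\nabla_aH^e_c=\mu^b\nu_aZ^d_c-\mu^d\nu_aZ^b_c-\mu^b\nu_cZ^d_a+\mu^d\nu_cZ^b_a,$$
$$\nabla^eK^d_c\,\nabla_eH^b_a=\mu^d\nu_aZ^b_c-\mu^d(\nu\alpha)_c\beta^b_a-(\beta\mu)^b\nu_a\alpha^d_c+(\nu_e\mu^e)\beta^b_a\alpha^d_c .$$
The first tensor equals $4(\alpha\ell\beta)\wedge Z$. Multiplying the second by $\pi$ on both sides gives
$$-(\alpha\ell\beta)\wedge Z-(\alpha\ell Z)\wedge\beta-(Z\ell\beta)\wedge\alpha+\operatorname{tr}(Z\ell)\,\alpha\wedge\beta .$$
The last term is symmetric in $s,t$. Hence
$$N+2\pi G\pi=2\chi_s\chi_t\operatorname{Alt}\big[(\alpha\ell\beta)\wedge Z-(\alpha\ell Z)\wedge\beta-(Z\ell\beta)\wedge\alpha\big].$$
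Substitute $\alpha=(t-A)Z$ and $\beta=(s-A)Z$, and put $m=Z\ell Z$. The bracket becomes
$$(AmA-st\,m)\wedge Z+\big((s+t)m-Am-mA\big)\wedge AZ .$$
This is symmetric in $s,t$, so its alternation vanishes. Therefore $\Theta(K_s,K_t)=0$. $\square$

### Proof of Theorem 3

At the given point, $\mathcal F\otimes\mathbb C$ evaluates onto the algebra of all diagonal matrices in some basis of $T$. Some element therefore has simple spectrum there. Simple spectrum and linear independence are open conditions, so the same description holds at every nearby point.

Fix such a point and a diagonalizing basis $(e_a)$, and write $Ke_a=k_ae_a$. We first show that $\Theta(K,H)=0$ at this point.

*The curvature term.* By (3), $R$ commutes with $K_+$ for every diagonal $K$. So it preserves each subspace $\operatorname{span}(e_a\otimes e_c,\,e_c\otimes e_a)$. On such a subspace, $K_-$ and $H_-$ are scalar multiples of one operator. Hence $\Sigma=0$.

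*The derivative terms.* Differentiating $[K,H]=0$ gives, without summation,
$$(h_b-h_c)\nabla_aK^c_b=(k_b-k_c)\nabla_aH^c_b .$$
For $b\ne c$, the linear functional $K\mapsto\nabla_aK^c_b$ is therefore a multiple of $k_b-k_c$. If $a,b,c$ are distinct, then by (2) it is also a multiple of the independent functional $k_a-k_c$, so it vanishes. The same argument applies to upper derivatives. Thus
$$\nabla_aK^c_b=0=\nabla^aK^b_c\qquad\text{unless } a\ne b\text{ and }c\in\{a,b\}. \tag{23}$$

Multiply (19) by $\pi'$ on both sides. Using (18), we get
$$\pi'G\pi'=\operatorname{Alt}(H_+RK_+)=0 .$$
It follows that $2\pi G\pi=-PG-GP$. Hence
$$\Theta^{bd}_{ac}=\operatorname{Alt}\sum_e\big(\nabla^eK^b_c\,\nabla_eH^d_a+\nabla^eK^d_a\,\nabla_eH^b_c-\nabla^bK^d_e\,\nabla_aH^e_c\big).$$
Since $\Theta$ is skew in both pairs, we may assume $a\ne c$ and $b\ne d$. Exchanging $b$ and $d$ if necessary, we may also assume $b\neq c$ and $a\ne d$. By (23) and (2), the first two sums equal, without summation,
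$$\delta^d_c\,\nabla^bK^c_c\,\nabla_aH^c_c\qquad\text{and}\qquad\delta^b_a\,\nabla^aK^d_a\,\nabla_aH^a_c .$$
In the third sum only $e=c=d$ and $e=a=b$ can contribute, and they give exactly these two terms. So $\Theta=0$ on a non‑empty open set.

*Propagation.* The operator $[\mathcal D_K,\mathcal D_H]$ commutes with $\Delta\equiv\nabla^*\nabla$. The third‑order part of this relation says that $\Psi(\dot\gamma^\flat)$ is parallel along every geodesic $\gamma$.

Let $O$ be the interior of the zero set of $\Psi=2\Theta$, and let $U$ be a convex open set meeting $O$. For $y\in U$, the vectors $w\in T_yM$ with $\exp_yw\in O\cap U$ form a non‑empty open set. The polynomial $\Psi_y$ vanishes on this set, so $\Psi_y=0$. Thus $U\subset O$, and $O$ is closed. Since $M$ is connected, $O=M$. Theorem 7 completes the proof. $\square$

## 6. Gauge fields

**Compatibility is necessary.** Definition (8) and formulas (13), (14) and (17) hold for any hermitian holomorphic bundle $E$. For $H={\rm Id}$ we have $\Theta=0$. By (17), the second‑order symbol of $[\mathcal B^E_K,D_E^2]$ is then $4u([F,K]v)$. So $\mathcal B^E_K$ commutes with $D_E^2$ if and only if $E$ is compatible with $K$.

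**Examples.** The following bundles are compatible with a solution $A$ of (1).

1. Flat unitary bundles.
2. Line bundles for which $F$ is a constant linear combination of ${\rm Id}$, $r$ and $A+\sigma\,{\rm Id}$. All three correspond to closed $(1,1)$‑forms.
3. The trivial line bundle with metric $e^{-\operatorname{tr}f(A)}$, for any real polynomial $f$.

To check the third example, put $B^b_a=\nabla_a\sigma^b$. Then
$$\nabla_a\nabla^b\log|\chi_s|=-(\mu_e\sigma^e)\alpha^b_a-(\alpha B)^b_a .$$
The left side and the first term on the right are hermitian, so $B$ commutes with $\alpha$. The whole expression therefore commutes with $A$. Expanding at $s=\infty$ shows the same for $\nabla_a\nabla^b\operatorname{tr}A^k$, for every $k$.

In all three examples $F$ is invariant under the fields $V_t$. For line bundles with this property, Schumm's operators can be minimally coupled to the magnetic field with no correction terms.

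**Corollary 8.** Let $E$ be a line bundle compatible with $A$, whose curvature is invariant under all $V_t$. Let $U_t$ be functions with $K_s\operatorname{grad}U_t=K_t\operatorname{grad}U_s$ for all $s,t$, for example $U_t=0$. Then the operators $\nabla^*K_t\nabla+U_t$ on sections of $E$ commute pairwise.

*Proof.* Since $\operatorname{tr}K_t=\partial_t\chi_t$, we have $\xi_t:=\xi_{K_t}=\partial_tV_t$. Put
$$\mathcal P_t=\nabla^*K_t\nabla,\qquad \mathcal S_t=i\nabla_{\xi_t}-\operatorname{tr}(K_tF).$$
By (15) and Theorem 2, the operators $\mathcal P_t+\mathcal S_t$ commute.

The curvature of $E$ has type $(1,1)$, so the same connection makes $E$ holomorphic for $-J$. Equation (1) is unchanged under $J\mapsto-J$. Hence the operators $-2\nabla^a\circ(K_t)^b_a\nabla_b=\mathcal P_t-\mathcal S_t$ also commute. Adding the two relations, and using the invariance of $\operatorname{tr}(K_tF)$, gives
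$$[\mathcal P_s,\mathcal P_t]=-[\mathcal S_s,\mathcal S_t]=[\nabla_{\xi_s},\nabla_{\xi_t}] .$$
We have $[\xi_s,\xi_t]=0$ and $\xi_t=-J\dot K_t\operatorname{grad}\sigma$, where $\dot K_t=\partial_tK_t$. So the right side is a constant multiple of
$$\sigma_b\,(\dot K_tF\dot K_s-\dot K_sF\dot K_t)^b_a\,\sigma^a,$$
which vanishes because $F,\dot K_s,\dot K_t$ commute.

Finally,
$$[\mathcal P_s,U_t]=-2\nabla_{K_s\operatorname{grad}U_t}-\operatorname{div}(K_s\operatorname{grad}U_t)$$
is symmetric in $s,t$, so the potential terms cancel. $\square$
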